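\documentclass[12pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\sht}{\operatorname{ht}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\title{Quasi-$F$-split fibrations}
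\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a prime $p$. Quasi-$F$-splitting, due to Yobuko \cite{Y19}, weakens Frobenius splitting by means of Witt vectors. It attaches to every $\F_p$-scheme $X$ a height $\sht(X)$, which is $1$ when $X$ is $F$-split and finite when $X$ is quasi-$F$-split. In \cite{Y23}, Yobuko compares these two conditions with being ordinary and being Hodge-Witt. His main results are the following.

\begin{theorem}[{\cite[Theorems 3.2, 4.5, 4.6]{Y23}}]\label{yobuko}
Work over a perfect field of characteristic $p$.
\begin{enumerate}
\item An abelian variety of dimension $g$ has height $1$ if its $p$-rank is $g$, height $2$ if its $p$-rank is $g-1$, and infinite height otherwise.
\item If $X$ is $F$-split, then $\sht(X\times Y)\le\sht(Y)$.
\item Let $X$ and $Y$ be both affine, noetherian and $F$-finite, or both proper and geometrically connected. If $X\times Y$ is quasi-$F$-split, then so are both factors, and one of them is $F$-split.
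\end{enumerate}
\end{theorem}

Parts (2) and (3) mirror Ekedahl's theorem on products of Hodge-Witt varieties \cite{Ek}. In this note we extend them from products to fibrations. A morphism is called \emph{$F$-split} if its relative Frobenius splits.

\begin{theorem}[Theorem \ref{ascent}, Theorem \ref{dichotomy}]\label{main}
Let $f\colon X\to Y$ be a morphism of $\F_p$-schemes with $f_*\O_X=\O_Y$.
\begin{enumerate}
\item If $Y$ is noetherian and $F$-finite, and $f$ is proper, flat and $F$-split with Gorenstein fibres, then $\sht(X)=\sht(Y)$.
\item If $X$ is quasi-$F$-split, then so is $Y$, and either $Y$ is $F$-split or $f^{-1}(U)$ is $F$-split for some non-empty open $U\subset Y$.
\end{enumerate}
\end{theorem}

Part (2) needs no finiteness assumption. Part (1) is false without the Gorenstein assumption, in every characteristic (Proposition \ref{nongor}). The proof of (2) also gives the height of a product almost without hypotheses.

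\begin{theorem}[Theorem \ref{product}]
Let $X$ and $Y$ be non-empty schemes over a perfect field of characteristic $p$, one of which has a countable affine open cover. Then $\sht(X\times Y)$ is $\max\{\sht(X),\sht(Y)\}$ if $X$ or $Y$ is $F$-split, and is infinite otherwise.
\end{theorem}

Over a non-ordinary abelian variety, the sufficient condition in Theorem \ref{main}(1) turns out to be necessary: the morphism itself must be $F$-split. This determines the height of every smooth projective variety with non-ordinary Albanese variety.

\begin{theorem}[Theorem \ref{albanese}]\label{introalb}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p$, let $a\colon X\to A$ be its Albanese morphism, and put $g=\dim A$.
\begin{enumerate}
\item If $X$ is quasi-$F$-split, then $a_*\O_X=\O_A$. Moreover, either $A$ is ordinary, or $A$ has $p$-rank $g-1$ and $a$ is flat and $F$-split.
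\item If $X$ is Gorenstein and $A$ is not ordinary, then
\[
\sht(X)=\begin{cases}2&\text{if $A$ has $p$-rank $g-1$ and $a$ is $F$-split},\\ \infty&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{theorem}

This is a quasi-$F$-split counterpart of Ejiri's theorem that $X$ is $F$-split if and only if $A$ is ordinary and $a$ is $F$-split \cite[Theorem 1.2]{Ej}. In (2), it is not enough that all fibres be $F$-split (Example \ref{atiyah}). In (1), if $A$ is ordinary, every fibre may be non-reduced (Example \ref{wild}).

We mention the closest earlier work. Kawakami, Takamatsu and Yoshikawa obtained product theorems from their Fedder type criterion, the negative one for complete intersections \cite[Propositions 4.5, 4.6]{KTY2}. Ishizuka and Yoshikawa showed that quasi-$F$-splittings ascend to projectivized sums of line bundles \cite[\S2.2]{IY}. Singularities of general fibres with trivial canonical class are studied in \cite{KTY2} and \cite{Ba}.

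Theorem \ref{main}(2) rests on the identity $V(x)V(y)=pV(xy)$, whose use here is Yobuko's idea. We apply it to the splitting itself, where he applies it to test modules and cohomology classes. For Theorem \ref{main}(1), we iterate a variant of the canonical lifting of a Frobenius split scheme \cite{Zd,AZ}, and show that the relative splitting lifts at each stage. Theorem \ref{introalb} takes the most work, and uses a tower of $\alpha_p$-isogenies onto $A$.

In what follows, $k$ is an algebraically closed field of characteristic $p$. A variety is an integral separated $k$-scheme of finite type.

\section{Preliminaries}

Let $X$ be an $\F_p$-scheme and put $\oW_n\O_X=W_n\O_X/p$. Set
\[
Q_{X,n}=F_*\oW_n\O_X,\qquad B_{X,n}=Q_{X,n}/(\O_X\cdot1)=F_*(W_n\O_X/FW_n\O_X).
\]
These are $\O_X$-modules, on which $a$ acts by $[a]^p$. They are functorial in $X$, and commute with localization and \'etale pullback. Let $J_{X,n}$ be the kernel of $\oW_n\O_X\to\O_X$. Since $V(x)V(y)=pV(xy)$, we have $J_{X,n}^2=0$. Thus $J_{X,n}$ is an $\O_X$-module, and $V$ identifies it with $B_{X,n-1}$. In particular there is an exact sequence
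\[
0\to F_*B_{X,n-1}\xrightarrow{V}Q_{X,n}\to F_*\O_X\to0.
\]
We also use Serre's $\O_X$-linear map
\begin{equation}\label{serre}
B_{X,r}\to F^r_*\Omega^1_X,\qquad (x_0,\dots,x_{r-1})\mapsto\sum_i x_i^{p^{r-1-i}-1}dx_i,
\end{equation}
which is injective for a smooth variety \cite[\S7]{Se1}.

\begin{definition}
An \emph{$n$-splitting} of $X$ is an $\O_X$-linear map $\sigma\colon Q_{X,n}\to\O_X$ with $\sigma(1)=1$. The height $\sht(X)$ is the least $n$ for which one exists, or $\infty$ if there is none.

For $f\colon X\to Y$, put $X^{(p)}=X\times_{Y,F}Y$. We call $f$ \emph{$F$-split} if $\O_{X^{(p)}}\to F_{X/Y*}\O_X$ has an $\O_{X^{(p)}}$-linear retraction.
\end{definition}

The last property is stable under base change. In particular, the fibres of an $F$-split morphism over points with perfect residue field are $F$-split.

\begin{lemma}\label{basic}
Let $\sigma$ be an $n$-splitting of a non-empty scheme $X$.
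\begin{enumerate}
\item $X$ is reduced. If $\sigma(J_{X,n})=0$, then $X$ is $F$-split.
\item Let $f\colon X\to Y$ be a morphism. If $\O_Y\to f_*\O_X$ has a retraction, then $\sht(Y)\le n$. If $f_*\O_X=\O_Y$, then $\sigma$ restricts to an $n$-splitting $\sigma_Y$ of $Y$.
\item Let $i$ be maximal with $\sigma V^i\ne0$. Then $a\mapsto\sigma(V^i[a])$ is a non-zero $\O_X$-linear map $F_*^{i+1}\O_X\to\O_X$. We call it the \emph{leading term} of $\sigma$.
\item For $v\in\Gamma(X,J_{X,n})$, the map $a\mapsto\sigma([a]v)$ is an $\O_X$-linear map $F_*\O_X\to\O_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a^p=0$, then $a=\sigma([a]^p)=0$. The rest of (1) follows from the exact sequence above. For (2), compose $Q_{Y,n}\to f_*Q_{X,n}\to f_*\O_X\to\O_Y$. Finally, $[a+b]-[a]-[b]$ lies in $J_{X,n}$. This gives (3), and also (4) because $J_{X,n}^2=0$.
\end{proof}

The next lemma records two elementary facts on $F$-split morphisms; compare \cite[\S5]{Ej}.

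\begin{lemma}\label{relative}
Let $f\colon X\to Y$ be of finite type, with $Y$ a smooth variety.
\begin{enumerate}
\item Suppose that $T$ generates the $F_*\O_Y$-module $\cHom(F_*\O_Y,\O_Y)$. If an $\O_X$-linear map $\phi\colon F_*\O_X\to\O_X$ satisfies $\phi f^*=f^*T$, then $f$ is $F$-split.
\item If $f$ is $F$-split, then it is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A retraction is given by
\[
F_*\O_X\to\cHom(f^*F_*\O_Y,\O_X)=(f^*F_*\O_Y)\cdot T,\qquad a\mapsto\phi(a\cdot-).
\]

(2) Let $S\to R$ be the map of local rings at a closed point of $X$, and let $t_1,\dots,t_d$ be regular parameters of $S$. The map $R\otimes_SF_*S\to F_*R$ is injective. If $t_1a=0$ in $R$, then $a\otimes t_1$ maps to $a^pt_1=0$. As $t_1$ belongs to an $S$-basis of $F_*S$, we get $a=0$. Base change to $S/(t_1)$ and repeat. We find that $t_1,\dots,t_d$ is a regular sequence in $R$, so $R$ is flat over $S$.
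\end{proof}

\section{An analogue of Ekedahl's theorem for fibrations}

We first pass from the base to the total space. Let $X\to Y$ be a flat morphism of finite type between noetherian $\F_p$-schemes, with Gorenstein fibres. By Grothendieck duality \cite{Co}, the $\O_X$-module
\[
\cM_{X/Y}=\cHom_{\O_{X^{(p)}}}(F_{X/Y*}\O_X,\O_{X^{(p)}})\simeq\omega_{X/Y}^{1-p}
\]
is invertible and commutes with base change. A relative splitting is a section $\tau$ of it with $\tau(1)=1$.

\begin{lemma}\label{deform}
Let $Y\subset\tY$ be a square-zero thickening of noetherian $\F_p$-schemes. Let $\tX\to\tY$ be proper and flat with Gorenstein fibres, and let $\tau$ be a relative splitting of its restriction $f\colon X\to Y$. Suppose that $(\cM_{X/Y},\tau)$ lifts to some line bundle with a section $(\widetilde\cM,\tilde\tau)$ on $\tX$. Then $\tX\to\tY$ is $F$-split.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of $Y$, and let $\cK=\ker\tau$. This is a coherent sheaf on $X^{(p)}$, flat over $Y$. For every $y\in Y$,
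\[
H^i(X_y,\O)=H^i(X_y^{(p)},\O)\oplus H^i(X_y^{(p)},\cK_y).
\]
The first two groups have the same dimension over $\kappa(y)$, so the third vanishes. Thus the perfect complex $Rf^{(p)}_*\cK$ is zero. By the projection formula, $H^1(X^{(p)},\cK\otimes_{\O_Y}J)=0$.

Consider local isomorphisms $\theta\colon\widetilde\cM\to\cM_{\tX/\tY}$ that restrict to the identity on $X$. They form a torsor under $1+f^*J$. The element $\theta(\tilde\tau)(1)-1$ lies in $\O_{X^{(p)}}\otimes_{\O_Y}J$. Replacing $\theta$ by $(1+\epsilon)\theta$ adds $(\tau\otimes\mathrm{id}_J)(\epsilon)$ to it. Since $\tau\otimes\mathrm{id}_J$ is a split surjection, those $\theta$ with $\theta(\tilde\tau)(1)=1$ form a torsor under $\cK\otimes_{\O_Y}J$. This torsor has a global section $\theta$, and $\theta(\tilde\tau)$ is the required splitting.
\end{proof}

\begin{theorem}\label{ascent}
Let $Y$ be a noetherian $F$-finite $\F_p$-scheme. Let $f\colon X\to Y$ be proper, flat and $F$-split, with Gorenstein fibres. Then $f^*Q_{Y,n}\to Q_{X,n}$ has an $\O_X$-linear retraction for every $n$. Hence $\sht(X)\le\sht(Y)$, with equality if $f_*\O_X=\O_Y$.
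\end{theorem}

\begin{proof}
For $n=1$, a relative splitting $\tau$ is such a retraction. Suppose that we have one for $n-1$. Dividing by $\O_X\cdot1$, we get a retraction
\[
\beta\colon J_{X,n}=B_{X,n-1}\to f^*B_{Y,n-1}=f^*J_{Y,n}
\]
of the natural map. Its kernel is an ideal of $\oW_n\O_X$. Define noetherian $\F_p$-schemes
\[
\tY=(Y,\oW_n\O_Y),\qquad \tX=(X,\oW_n\O_X/\ker\beta).
\]
The natural map from $f^*J_{Y,n}$ to the ideal of $X$ in $\tX$ is an isomorphism. So $\tX\times_{\tY}Y=X$, and $\tX$ is flat over $\tY$ by the local criterion. It is also proper over $\tY$.

Describe $(\cM_{X/Y},\tau)$ by transition functions $g_{ij}$ and local functions $s_i=g_{ij}s_j$. The Teichm\"uller representatives $[g_{ij}]$ and $[s_i]$ lift this pair to $\tX$. By Lemma \ref{deform}, $\tX\to\tY$ has a relative splitting $\tau'$.

The Frobenius of $\tY$ factors as $\tY\to Y\subset\tY$, where the first map is given by $a\mapsto[a]^p$. Hence $\tX^{(p)}=X\times_Y\tY=\Spec_X f^*Q_{Y,n}$. The relative Frobenius of $\tX$ is given by the natural map $f^*Q_{Y,n}\to Q_{X,n}$ followed by the projection to $\O_{\tX}$. Composing this projection with $\tau'$ gives the retraction for $n$.

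Composing the retraction with the pullback of an $n$-splitting of $Y$ gives an $n$-splitting of $X$. The equality follows from Lemma \ref{basic}(2).
\end{proof}

The following consequence applies, for instance, to families of ordinary abelian varieties or ordinary K3 surfaces.

\begin{corollary}\label{cyfibres}
Let $f\colon X\to Y$ be a flat projective morphism onto a variety. Suppose that every closed fibre is connected, Gorenstein and $F$-split, with numerically trivial dualizing sheaf. Then $\sht(X)=\sht(Y)$.
\end{corollary}

\begin{proof}
The closed fibres are reduced and connected, so $f_*\O_X=\O_Y$ universally. A splitting of $X_y$ is a section of the numerically trivial line bundle $\cM_{X/Y}|_{X_y}$. It is non-zero on every component, so it vanishes nowhere. By Grauert's theorem, $f_*\cM_{X/Y}$ is invertible and commutes with base change. Evaluation at $1$ is therefore an isomorphism $f_*\cM_{X/Y}\to\O_Y$. So $f$ is $F$-split, and Theorem \ref{ascent} applies.
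\end{proof}

We now turn to necessary conditions.

\begin{theorem}\label{dichotomy}
Let $f\colon X\to Y$ be a morphism of $\F_p$-schemes with $f_*\O_X=\O_Y$. Suppose that $X$ is quasi-$F$-split and $Y$ is not $F$-split.
\begin{enumerate}
\item $Y$ is quasi-$F$-split, and $f^{-1}(U)$ is $F$-split for some non-empty open $U\subset Y$.
\item Suppose also that $f$ is of finite type and that $Y$ is a smooth projective variety with $K_Y$ pseudo-effective. Then $f$ is $F$-split locally on $Y$. In particular, $f$ is flat and all its closed fibres are $F$-split.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be an $n$-splitting of $X$. It restricts to $\sigma_Y$, and $\sigma_Y(J_{Y,n})\neq0$.

(1) Since $Y$ is reduced, there are a non-empty open $U$ and $v\in J_{Y,n}(U)$ such that $\sigma_Y(v)$ is a unit. By Lemma \ref{basic}(4), $a\mapsto\sigma_Y(v)^{-1}\sigma([a]f^*v)$ is an $F$-splitting of $f^{-1}(U)$.

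(2) Let $\lambda\colon F_*^{i+1}\O_Y\to\O_Y$ be the leading term of $\sigma_Y$. Here $i\ge1$. It is a non-zero section of $\omega_Y^{1-p^{i+1}}$, so it vanishes nowhere, as $K_Y$ is pseudo-effective. Thus $\lambda$ generates $\cHom(F_*^{i+1}\O_Y,\O_Y)$ over $F_*^{i+1}\O_Y$.

Let $U$ be any affine open on which $\cHom(F_*\O_U,\O_U)$ has a generator $T$. The inclusion $F_*\O_U\to F_*^{i+1}\O_U$ splits, so $T$ extends along it. Hence there is $b\in\O(U)$ with
\[
T(c)=\lambda(bc^{p^i})=\sigma_Y([c]V^i[b]).
\]
Now apply Lemma \ref{relative} to $\phi(a)=\sigma([a]V^i[f^*b])$.
\end{proof}

\begin{theorem}\label{product}
Let $X$ and $Y$ be non-empty schemes over a field $\kappa$ of characteristic $p$, and suppose that $X$ has a countable affine open cover. If $\sht(X\times_\kappa Y)\le n$, then both factors have height at most $n$, and one of them is $F$-split. If $\kappa$ is perfect, the converse holds.
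\end{theorem}

\begin{proof}
The converse is Theorem \ref{yobuko}(2). Let $\sigma$ be an $n$-splitting of $X\times Y$. Take a non-empty affine open $U\subset X$ and a $\kappa$-linear map $\lambda\colon\O(U)\to\kappa$ with $\lambda(1)=1$. Then $\sigma_\lambda=(\lambda\otimes1)\circ\sigma\circ\mathrm{pr}_2^*$ is an $n$-splitting of $Y$. The same construction gives one of $X$.

Assume that $Y$ is not $F$-split, and put
\[
I=\{\phi(1)\mid\phi\in\Hom(F_*\O_X,\O_X)\}\subset\Gamma(X,\O_X).
\]
Let $U'\subset Y$ be affine open, $v\in J_{Y,n}(U')$, and $\mu\colon\O(U')\to\kappa$ linear. By Lemma \ref{basic}(4), $a\mapsto(1\otimes\mu)\sigma([a]\,\mathrm{pr}_2^*v)$ belongs to $\Hom(F_*\O_X,\O_X)$. As $\mu$ is arbitrary,
\[
\sigma(\mathrm{pr}_2^*v)|_{U\times U'}\in I|_U\otimes_\kappa\O(U'),
\]
where $I|_U$ is the image of $I$ in $\O(U)$. If $1\notin I|_U$, we can choose $\lambda$ to kill $I|_U$. Then $\sigma_\lambda$ kills $J_{Y,n}$, contrary to our assumption. So $1\in I|_U$.

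Cover $X$ by affine opens $U_1,U_2,\dots$. Choose $\phi_i\in\Hom(F_*\O_X,\O_X)$ such that $c_i=\phi_i(1)$ equals $1$ on $U_i$. The sum $\sum_i(1-c_1)\cdots(1-c_{i-1})\phi_i$ is locally finite and sends $1$ to $1$. So $X$ is $F$-split.
\end{proof}

\section{Fibrations over abelian varieties}

For an abelian base, the local splittings of Theorem \ref{dichotomy}(2) can be replaced by a global one.

\begin{theorem}\label{global}
Let $X$ be a quasi-$F$-split normal variety, and let $f\colon X\to A$ be a morphism to a non-ordinary abelian variety with $f_*\O_X=\O_A$. Then $f$ is $F$-split.
\end{theorem}

Keep these assumptions for the whole section. Fix an $n$-splitting $\sigma$ of $X$, with restriction $\sigma_A$. By Theorem \ref{yobuko}(1), $A$ has $p$-rank $g-1$, where $g=\dim A$. It is easy to split $f$ after a Frobenius base change. The task is to find such a splitting that descends.

\subsection{Sheaves trivialized by Frobenius}

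The local-local part of the $p$-divisible group of any abelian variety isogenous to $A$ has height two and dimension one. Let $u$ be a coordinate on this formal group for the dual of $A$. Dividing by its Frobenius kernels and dualizing, we obtain a tower
\[
\cdots\to A_2\to A_1\to A_0=A
\]
of isogenies with kernel $\alpha_p$. Let $H_m$ be the kernel of $\pi_m\colon A_m\to A$. Its Cartier dual is $\Spec k[u]/(u^{p^m})$, so its representations are the $k[u]/(u^{p^m})$-modules. For a quasi-coherent sheaf $\cF$ on $A$, put
\[
N(\cF)=\varinjlim_mH^0(A_m,\pi_m^*\cF).
\]
This is a $k[u]$-module, and its submodule killed by $u^{p^m}$ is $H^0(A_m,\pi_m^*\cF)$. In particular, $H^0(A,\cF)$ is the kernel of $u$, and $N(\O_A)=k$.

Call $\cF$ \emph{$F$-trivial} if $F^{m*}\cF$ is free, possibly of infinite rank, for some $m$. View $F^m$ as an isogeny onto $A$. Its kernel is the product of $H_m$ and a group of multiplicative type. By descent, the sheaves trivialized by $F^m$ are equivalent to the representations of this kernel, and $N$ takes invariants under the multiplicative factor. This gives the following facts.
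\begin{itemize}
\item $F$-trivial sheaves are closed under kernels and cokernels. On them $N$ is exact, and every $k[u]$-linear map $N(\cF)\to N(\cG)$ comes from a map $\cF\to\cG$.
\item A non-zero map from an $F$-trivial sheaf to $\O_A$ is surjective, and stays so after applying $N$.
\item $\cE_m=\pi_{m*}\O_{A_m}$ is a direct summand of the $F$-trivial sheaf $F^m_*\O_A$, and
$N(\cE_m)=N(F_*^m\O_A)\simeq k[u]/(u^{p^m})$.
\item $F_*$ preserves $F$-triviality. Indeed, an $F$-trivial sheaf is the kernel of a map between sums of copies of some $F^m_*\O_A$.
\end{itemize}

\begin{lemma}\label{ftrivial}
Let $\psi\colon P\to A$ be an affine morphism from a smooth variety with $\Omega_P^1$ free. If $\psi_*\O_P$ is $F$-trivial, then so is $\psi_*B_{P,r}$ for every $r$.
\end{lemma}

\begin{proof}
By \eqref{serre}, $\psi_*B_{P,r}$ embeds in the $F$-trivial sheaf $F^r_*\psi_*\Omega_P^1$. Its $V$-filtration has the $F$-trivial quotients $F_*^i\psi_*(F_*\O_P/\O_P)$. Pull back by a power of Frobenius that makes the ambient sheaf and these quotients free. Maps between free sheaves on $A$ are constant, so by induction each step of the filtration is a free direct summand of the ambient sheaf.
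\end{proof}

In particular, $B_{A,n-1}$ is $F$-trivial. Since $A$ is not $F$-split, $\sigma_AV\colon F_*B_{A,n-1}\to\O_A$ is non-zero. We may therefore fix
\begin{equation}\label{e}
e\in N(F_*B_{A,n-1})\quad\text{with}\quad\sigma_AV(e)=1.
\end{equation}

\subsection{A vanishing lemma}

Let $K$ be a finitely generated field over $k$, and put $C_j=A_j\times_k\Spec K$. For $c\in A_j(K)$, let $h_c\colon C_j\to A_j$ be translation by $c$ followed by the projection. We need three facts.

\begin{enumerate}
\item[(a)] \emph{The kernel of $H^g(A_j,W_r\O)\to H^g(A_j,\O)$ is the image of $F$.}

Indeed, by the proof of \cite[Theorem 3.2]{Y23}, $H=H^g(A_j,W\O)$ has a basis with $Fe_1=Ve_1=e_2$ and $Fe_2=Ve_2=pe_1$. Hence $FH=VH$.

\item[(b)] \emph{The map $h_c^*\colon H^g(A_j,W_r\O)\to H^g(C_j,W_r\O)$ does not depend on $c$.}

On any abelian variety, the maps $H^i(W_{r+1}\O)\to H^i(W_r\O)$ are surjective \cite[Th\'eor\`eme 2]{Se2}. Counting lengths, we see that $H^1(A_j\times A_j,W_r\O)$ is the direct sum of the pullbacks from the factors. So every class in $H^1(A_j,W_r\O)$ is primitive, and $h_c^*=h_0^*$ on $H^1$. Since $H^g(\O)=\bigwedge^gH^1(\O)$, the group $H^g(A_j,W_r\O)$ is generated by classes $V^i(\xi_1\cdots\xi_g)$ with $\xi_l\in H^1(A_j,W_{r-i}\O)$.

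\item[(c)] \emph{For $r\geq1$, the space $\Hom(F^r_*\O_{A_j},\O_{A_j})$ is spanned by one map $T_r$, which generates the corresponding $\cHom$ sheaf over $F_*^r\O_{A_j}$. For $j\ge1$, $T_r$ factors through the Grothendieck trace $t\colon\O_{A_j}\to\O_{A_{j-1}}$, and $t$ kills $\O_{A_{j-1}}$.}

This is duality for finite maps, the canonical bundles being trivial. Up to a scalar, $t=\partial^{p-1}$, where $\partial$ is the vector field of $\alpha_p$.
\end{enumerate}

By (c), every linear map $F^r_*\O_{C_j}\to\O_{C_j}$ is $T_r\otimes\lambda$ for some $\lambda\in\Hom_K(F_*^rK,K)$.

\begin{lemma}\label{vanishing}
Let $m\ge1$ and $b\in A(K)$, and let $\psi$ be the composite $C_m\to C_0\xrightarrow{h_b}A$. Then every $\O_{C_m}$-linear map $\rho\colon F_*B_{C_m,r}\to\O_{C_m}$ kills $\psi^*w$ for all local sections $w$ of $B_{A,r}$.
\end{lemma}

\begin{proof}
Fix a non-zero $\lambda_0\in\Hom_K(F_*K,K)$. By duality, $\rho=(T_1\otimes\lambda_0)\circ F_*z_0$ for a linear map $z_0\colon B_{C_m,r}\to\O_{C_m}$. Write $\nu$ for $A_m\to A_{m-1}$ and for its base change to $K$. Put
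\[
z=(t\otimes\mathrm{id}_K)\circ z_0\circ\nu^*\colon B_{C_{m-1},r}\to\O_{C_{m-1}}.
\]
By (c), it suffices to show that $z$ kills the sections pulled back from $A$.

We first claim that
\begin{equation}\label{star}
z\bigl(V^i([a^p]\,h_c^*w)\bigr)=0
\end{equation}
for $0\le i<r$, $a\in K$, $c\in A_{m-1}(K)$ and local sections $w$ of $W_{r-i}\O_{A_{m-1}}$. As a function of $w$, the left side is a linear map from $F_*^{i+1}\oW_{r-i}\O_{A_{m-1}}$ to the free sheaf $h_{c*}\O_{C_{m-1}}$. By Serre duality, such a map is zero if it is zero on $H^g$.

So let $\xi\in H^g(A_{m-1},W_{r-i}\O)$. By (b), $h_c^*\xi=h_0^*\xi$. The map $\nu^*$ is zero on $H^g(\O)$, since it is dual to $t$ and $t(1)=0$. By (a), $\nu^*h_c^*\xi=F\xi'$ for some $\xi'\in H^g(C_m,W_{r-i}\O)$. Now $V^i([a^p]F\xi')=FV^i([a]\xi')$ vanishes in $H^g(C_m,B_{C_m,r})$. This proves \eqref{star}.

If $m=1$, take $i=0$, $a=1$ and $c=b$, and we are done. Let $m\ge2$. We show by induction on $r$ that any linear map $z\colon B_{C_{m-1},r}\to\O_{C_{m-1}}$ satisfying \eqref{star} for $c=0$ kills $W_r\O_{C_{m-2}}$. This suffices, because $\psi$ factors through $C_{m-2}$.

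The case $r=0$ is trivial. For $r\geq1$, write $zV^{r-1}=T_r\otimes\lambda$. By \eqref{star}, $\lambda$ kills $K^p$, which is the kernel of $d\colon K\to\Omega^1_{K/k}$. Hence $\lambda=\lambda'd$ for a $K$-linear map $\lambda'\colon F_*^r\Omega^1_{K/k}\to K$. Let $D$ be Serre's map \eqref{serre} followed by the projection to
\[
\Omega^1_{C_{m-1}/A_{m-1}}=\O_{A_{m-1}}\otimes_k\Omega^1_{K/k},
\]
and put $z'=(T_r\otimes\lambda')\circ D$. Then $z'V^{r-1}=zV^{r-1}$. The map $D$ kills $V^i([a^p]h_0^*w)$, so $z'$ satisfies \eqref{star} for $c=0$. Also $D$ sends $W_r\O_{C_{m-2}}$ into $\O_{A_{m-2}}\otimes\Omega^1_{K/k}$, so $z'$ kills $W_r\O_{C_{m-2}}$ by (c). The difference $z-z'$ factors through $B_{C_{m-1},r-1}$, and the induction hypothesis applies to it.
\end{proof}

\subsection{Divisibility of sections}

\begin{lemma}\label{functions}
Let $U\subset X$ be open and put $N_U=N((f|_U)_*\O_U)$. If $1\in uN_U$, then $1\in u^jN_U$ for all $j$.
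\end{lemma}

\begin{proof}
Suppose that $1=u^{p^{m-1}}y$ with $m\ge1$ and $y\in N_U$. We show that $1\in u^{p^m}N_U$.

We first map $U$ to an algebraic group. The element $y$ is killed by $u^{p^m}$, so it lies in $R=\Gamma(U\times_AA_m,\O)$. The ideal $(u^{p^{m-1}})$ of $k[u]/(u^{p^m})$ is generated by the derivation $\partial$ of $\alpha_p=\ker(H_m\to H_{m-1})$. Thus $1\in\partial R$, and $\alpha_p$ fixes no geometric point of $\Spec R$. Since $H_m$ lies in a one-dimensional formal group, all its non-trivial subgroups contain $\alpha_p$. So $H_m$ acts freely, and $\Spec R$ is an $H_m$-torsor over an affine scheme.

Embed the local-local group $H_m$ in a product $Z$ of truncated Witt groups. Torsors under $Z$ over an affine scheme are trivial, so there is an $H_m$-equivariant map $\Spec R\to Z$. The resulting map $U\times_AA_m\to A_m\times Z$ descends to an $A$-morphism
\[
U\to P=(A_m\times Z)/H_m.
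\]
Here $P$ is a smooth connected commutative group. The projection $\psi\colon P\to A$ is affine, and $\pi_m^*\psi_*\O_P$ is free. The projection $q\colon P\to S=Z/H_m$ is an $A_m$-torsor over an affine group. By Lemma \ref{ftrivial}, $\cG=\psi_*F_*B_{P,n-1}$ is $F$-trivial. Let $\iota\colon F_*B_{A,n-1}\to\cG$ be the pullback map.

We claim that every map $\cG\to\cE_m$ kills the image of $\iota$. By Serre duality on $A$, it is enough to show that
\begin{equation}\label{top}
H^g(A,F_*B_{A,n-1}\otimes\cE_m^\vee)\to H^g(P,F_*B_{P,n-1}\otimes\psi^*\cE_m^\vee)
\end{equation}
is zero. Since $P\times_AA_m=A_m\times Z=P\times_SZ$, the bundle $\psi^*\cE_m$ is pulled back from $S$. The coherent sheaf $R^gq_*F_*B_{P,n-1}$ is isomorphic to all its translates, so it is locally free. Hence the target of \eqref{top} is a projective $\O(S)$-module.

We may therefore extend scalars to a finite separable extension $K$ of $k(S)$ over which $q$ has a point. Then $P$ becomes $C_m$, the map $\psi$ takes the form in Lemma \ref{vanishing}, and $\psi^*\cE_m$ becomes free. By Serre duality on $C_m$, every functional on the target is induced by a map $F_*B_{C_m,n-1}\to\psi^*\cE_m$. By Lemma \ref{vanishing}, it vanishes on the image of \eqref{top}. This proves the claim.

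Thus every $k[u]$-linear map $N(\cG)\to k[u]/(u^{p^m})$ kills $\iota(e)$. The ring $k[u]/(u^{p^m})$ is an injective cogenerator over itself, so $\iota(e)\in u^{p^m}N(\cG)$. Pulling back to $U$ and applying $\sigma V$ gives a map $\cG\to(f|_U)_*\O_U$. By \eqref{e}, it sends $\iota(e)$ to $1$. Hence $1\in u^{p^m}N_U$.
\end{proof}

\begin{lemma}\label{sections}
Let $L$ be a line bundle on $X$ and $s\in H^0(X,L)$. If $s\in uN(f_*L)$, then $s\in u^jN(f_*L)$ for all $j$.
\end{lemma}

\begin{proof}
Write $B=B_{A,n-1}$. Take any $m$ so large that $F^{m*}B$ is free and $u^{p^m}e=0$. Let $U$ be the locus where $s\ne0$. Dividing by $s$, we get $1\in uN_U$, so $1\in u^{p^m}N_U$ by Lemma \ref{functions}. Since $(f|_U)_*\O_U=\varinjlim f_*L^i$, we have $s^{p^i}\in u^{p^m}N(f_*L^{p^i})$ for some $i$. It remains to prove, for arbitrary $L$ and $s$, that
\[
s^p\in u^{p^m}N(f_*L^p)\ \Longrightarrow\ s\in u^{p^m}N(f_*L).
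\]

Write $s^p=u^{p^m-1}y$. Then $y$ is killed by $u^{p^m}$. By descent along $\pi_m$, it defines a map $\cE_m\to f_*L^p$ extending $s^p\colon\O_A\to f_*L^p$. Consider
\[
F_*B\to F_*(\cE_m\otimes B)\to f_*F_*(L^p\otimes B_{X,n-1})=f_*(L\otimes F_*B_{X,n-1})\xrightarrow{\sigma V}f_*L.
\]
The composite is $s\cdot\sigma_AV$, so it sends $e$ to $s$. The second term is a direct summand of $F_*(F^m_*\O_A\otimes B)$, which is a sum of copies of $F_*^{m+1}\O_A$. Applying $N$ to the second term thus gives a free module over $k[u]/(u^{p^{m+1}})$. The image of $e$ in it is killed by $u^{p^m}$. It is therefore divisible by $u^{p^{m+1}-p^m}$, and so by $u^{p^m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $T$ span $\Hom(F_*\O_A,\O_A)$. By Lemma \ref{relative}, we need a linear map $\phi\colon F_*\O_X\to\O_X$ with $\phi f^*=f^*T$. By normality, we may replace $X$ by its smooth locus. Put $L=\omega_X^{1-p}$, so that $F_*L=\cHom(F_*\O_X,\O_X)$. Since $f_*\O_X=\O_A$, the rule
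\[
\phi(f^*c)=f^*T(\mathrm{ev}(\phi)\,c)
\]
defines a linear map $\mathrm{ev}\colon f_*L\to\O_A$. We want a global section with $\mathrm{ev}(\phi)=1$.

By Lemma \ref{basic}(4), $w\mapsto\sigma([-]\,f^*Vw)$ is a linear map $B_{A,n-1}\to f_*L$. Its composite with $\mathrm{ev}$ is non-zero, because $\sigma_AV\neq0$. As $B_{A,n-1}$ is $F$-trivial, there is $x\in N(f_*L)$ with $\mathrm{ev}(x)=1$.

Choose such an $x$ with $u^\ell x=0$ and $\ell$ minimal. Suppose that $\ell\ge2$. Then $s=u^{\ell-1}x$ lies in both $H^0(X,L)$ and $uN(f_*L)$. By Lemma \ref{sections}, $s=u^\ell y$ for some $y$. The element $x-uy$ is killed by $u^{\ell-1}$, and $\mathrm{ev}(x-uy)=1$ because $u$ kills $N(\O_A)$. This contradicts minimality. So $\ell=1$, and $x$ is a global section.
\end{proof}

\section{Examples and nonexamples}

We first show that the Gorenstein assumption cannot be dropped from Theorem \ref{ascent}. In the next statement $Y$ may be quasi-$F$-split. An example is the cone over a supersingular plane cubic \cite{KTY1}.

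\begin{proposition}\label{nongor}
Let $Y=\Spec R$ be an affine variety that is not $F$-split. There is a proper, flat, $F$-split morphism $f\colon X\to Y$ with $f_*\O_X=\O_Y$ such that $X$ is not quasi-$F$-split.
\end{proposition}

\begin{proof}
Choose a finite set $\Sigma\subset R$ that contains $0$ and generates $R$ as an $R^p$-module. Let $P=\P^1_Y$, with coordinate $t$. For $b\in\Sigma$, let $\phi_b\colon P\to P$ be the finite map $t\mapsto t(t^p+b)$, and let $T_b=P\times\P^1$, with second coordinate $z$. Put $T=\coprod T_b$, and let $D\subset T$ be the divisor where $z\in\{0,\infty\}$. Map $D\cap T_b$ to $P$ by $\phi_b$ at $z=0$ and by the identity at $z=\infty$.

Let $X$ be the pushout of $T\leftarrow D\to P$ \cite[Th\'eor\`eme 5.4]{Fe}. The map $\nu\colon T\to X$ is finite and surjective, and $X$ is proper over $Y$. The exact sequence
\[
0\to\O_X\to\nu_*\O_T\oplus\O_P\to\nu_*\O_D\to0
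\]
shows that $f$ is flat and that $f_*\O_X=\O_Y$. It stays exact after base change. The $R$-linear projections onto monomials in $t^p$ and $z^p$ split the relative Frobenius maps of $T$, $D$ and $P$. They commute with restriction to $D$ and with each $\phi_b^*$. Hence $f$ is $F$-split.

Suppose that $\sigma$ is an $n$-splitting of $X$, and extend it to rational functions. The ideal $I=\nu_*\O_T(-D)$ is the conductor of $\nu$. Since $\sigma(W_nI)$ is a $\nu_*\O_T$-submodule of $\O_X$, it lies in $I$. For $w\in W_n(\nu_*\O_T)$ we then have $I\sigma(w)\subset I$, so $\sigma(w)\in\nu_*\O_T$. Thus $\sigma$ induces compatible splittings of $T$, $D$ and $P$. The splittings on the two components of $D\cap T_b$ agree, since both equal the one induced by the projection $T_b\to P$. So the splitting $\sigma_P$ commutes with every $\phi_b^*$. Let $\sigma_Y$ be its restriction to $Y$.

For $c\in R$ and $i,j\ge0$, put $G(t)=\sigma_P(V^i[ct^j])\in R[t]$. Let $q>1$ be a power of $p+1$ with $q\equiv1\pmod{p^{i+1}}$. Commutation with $\phi_0^*$ gives $G(t^q)=t^{j(q-1)/p^{i+1}}G(t)$. Comparing degrees, we get $G=0$ unless $p^{i+1}\mid j$. Hence, for $w\in W(R)$,
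\begin{equation}\label{homog}
\sigma_P(V^i([t]^jw))=\begin{cases}t^{j/p^{i+1}}\sigma_Y(V^iw)&\text{if }p^{i+1}\mid j,\\0&\text{otherwise}.\end{cases}
\end{equation}

As $Y$ is not $F$-split, there is a largest $i\ge0$ with $\sigma_YV^{i+1}\neq0$. By \eqref{homog}, $\sigma_PV^{i+2}=0$, so $\sigma_PV^i$ is defined on $\oW_2(R[t])$. Choose $l\ge0$ with $p^i\mid1+(p+1)l$. In $\oW_2(R[t])$, the element $\phi_b^*[ct^{1+pl}]$ equals
\[
[c]\Bigl([t]^{p(p+1)}+[b]^p[t]^p\Bigr)^l\Bigl([t]^{p+1}+[b][t]+\sum_{j=1}^{p-1}\frac1p\binom pj[t]^{j+1}V[b^{p-j}]\Bigr).
\]
It is killed by $\sigma_PV^i$, because $[ct^{1+pl}]$ is. The largest exponent of $[t]$ in it that is divisible by $p$ is $p(1+(p+1)l)$, with coefficient $V[c^pb]$. By \eqref{homog}, $\sigma_Y(V^{i+1}[c^pb])=0$ for all $c\in R$ and $b\in\Sigma$. So the leading term of $\sigma_Y$ is zero, a contradiction.
\end{proof}

\begin{example}\label{atiyah}
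A $\P^1$-bundle over a quasi-$F$-split curve need not be quasi-$F$-split. Let $E$ be a supersingular elliptic curve, and let $\alpha_p$ act on $E$ and on $\P^1$ by translations. Consider
\[
f\colon X=(E\times\P^1)/\alpha_p\to E/\alpha_p.
\]
The sections of $\omega_X^{1-p}$ are the forms $h(x)(dx)^{1-p}$ with $\deg h\le2p-2$ and $h'=0$. None has a term $x^{p-1}$, so none splits a fibre. Thus $f$ is not $F$-split (compare the classification of surfaces in \cite{Ej}). By Theorem \ref{global}, $X$ is not quasi-$F$-split.
\end{example}

\begin{example}\label{wild}
Let $p=2$. We construct a smooth projective quasi-$F$-split threefold whose Albanese morphism has only non-reduced closed fibres. In particular, Theorems \ref{dichotomy}(2) and \ref{global} fail for an $F$-split base.

The smooth threefold $\{\sum s_ix_i^2=0\}\subset\P^2\times\P^2$ is quasi-$F$-split \cite{KTY1,KTY2}. Hence so is its open subset
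\[
Z=\{x_0^2+s_1x_1^2+s_2x_2^2=0\}\subset(T/\mu)\times\P^2,
\]
where $T=\mathbb G_m^2$ has coordinates $t_i$, $\mu=\mu_2^2$ and $s_i=t_i^2$. The torus $T$ acts on $Z$ by $(s_i,x_i)\mapsto(t_i^2s_i,t_i^{-1}x_i)$ for $i=1,2$.

Embed $\mu$ in an ordinary abelian surface $A'$. Then $P=(A'\times T)/\mu$ is an $A'$-torsor over $T/\mu$ and a $T$-torsor over $A=A'/\mu$. By Corollary \ref{cyfibres}, the smooth variety $\widehat X=P\times_{T/\mu}Z$ is quasi-$F$-split. It is a $T$-torsor over $X=\widehat X/T$, so $X$ is smooth, and quasi-$F$-split by Lemma \ref{basic}(2). The map $X\to A$ is a conic bundle, hence the Albanese morphism. Each of its closed fibres is a double line.
\end{example}

\section{Applications}

\subsection{The Albanese morphism}

\begin{theorem}\label{albanese}
Let $a\colon X\to A$ be the Albanese morphism of a normal projective variety, and put $g=\dim A$.
\begin{enumerate}
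\item If $X$ is quasi-$F$-split, then $a_*\O_X=\O_A$. If moreover $A$ is not ordinary, then $A$ has $p$-rank $g-1$ and $a$ is flat and $F$-split.
\item If $X$ is Gorenstein, $A$ has $p$-rank $g-1$ and $a$ is $F$-split, then $\sht(X)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X\to Y\to A$ be the Stein factorization. Then $Y$ is normal, finite over $A$, and quasi-$F$-split. The leading term of a splitting of $Y$ is a non-zero section of $\O_Y((1-p^r)K_Y)$ for some $r\ge1$. In particular, $\O_Y(-K_Y)$ is weakly positive. Ejiri and Patakfalvi proved that a normal projective variety of maximal Albanese dimension with this property is abelian \cite[Proposition 3.2]{EP}. So $Y=A$ by the universal property. The rest follows from Theorem \ref{yobuko}(1), Theorem \ref{global} and Lemma \ref{relative}(2).

(2) By Lemma \ref{relative}(2), $a$ is flat, so its fibres are Gorenstein. Theorem \ref{ascent} gives $\sht(X)\le\sht(A)=2$. By (1), $a_*\O_X=\O_A$, so equality holds.
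\end{proof}

\begin{corollary}
A smooth projective variety with $3\le\sht(X)<\infty$ has ordinary Albanese variety.
\end{corollary}

\subsection{Varieties with trivial canonical class}

\begin{theorem}
Let $f\colon X\to Y$ be a morphism of smooth projective varieties with $f_*\O_X=\O_Y$, and with $K_X$ and $K_Y$ numerically trivial. Suppose that $Y$ is not $F$-split. Then $\sht(X)=\sht(Y)$ if $f$ is flat with $F$-split closed fibres, and $\sht(X)=\infty$ otherwise.
\end{theorem}

\begin{proof}
Combine Corollary \ref{cyfibres} and Theorem \ref{dichotomy}(2).
\end{proof}

We do not know whether Theorem \ref{global} holds for every base $Y$ as in the last theorem. We also do not know whether the Gorenstein assumption is needed in Theorem \ref{albanese}(2), or countability in Theorem \ref{product}.

\end{document}
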